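# Rate-cost tradeoffs over a shared link: the exact second-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ identical linear Gaussian plants whose observer reaches the controller through one serial link of capacity $C$. The rate-cost function gives a lower bound on the quadratic cost. Kostina and Hassibi asked whether this bound can be approached by fixed-rate quantization, or over noisy channels. We show that it is approached over every discrete memoryless channel with feedback, and we determine how fast. For fixed-rate links and erasure channels, the optimal communication cost exceeds the bound by the fraction $(1+o(1))\sqrt{\frac{C}{C-a}\frac{\log n}{n}}$, where $a$ is the pole of the plants. The same performance is achievable over every channel, regardless of its dispersion, and no finite-alphabet channel permits a gap of order less than $n^{-1/2}$. The converse holds for arbitrary causal codes. It shows that a digital encoder must either commit early to the symbols it will send, so that they describe a stale state, or revise its choice often, at a price of $\frac14\log n$ nats per revision.

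**Index terms:** LQG control, rate-cost function, fixed-rate quantization, feedback, second-order asymptotics, Fisher information.

## I. Introduction

### A. System model

We study the system
$$X_{i+1}=\mathsf AX_i+\mathsf BU_i+V_i,\qquad \mathsf A=e^{a/n},\tag{1}$$
where $X_i,U_i\in\mathbb R^n$, the scalar $\mathsf B$ is nonzero, and $X_1,V_1,V_2,\dots$ are i.i.d. $\mathcal N(0,\sigma^2\mathsf I)$.

At each step the encoder sends one symbol $F_i$ through a fixed discrete memoryless channel (DMC) $W$ of capacity $C>\max\{a,0\}$. The symbol is a function of $X^i$ and of the past channel outputs $G^{i-1}$. The control $U_i$ is a function of $G^i$.

This is the model of [1]. Its scaling describes $n$ continuous-time plants with pole $a$ that share a link carrying $n$ symbols per unit time. Thus $C$ is also the capacity per plant per unit time. We impose no sampling schedule, framing or code structure.

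*Notation.* Logarithms are natural, and $T\triangleq\sqrt{n\log n}$. Asymptotic statements refer to $n\to\infty$, and $o_P$ means smallness in probability. The letter $K$ denotes constants that do not depend on $n$. We write $\operatorname{Var}(Y|O)=\mathbb E\|Y-\mathbb E[Y|O]\|^2$.

### B. The rate-cost tradeoff

For scalars $\mathsf Q>0$ and $\mathsf R\ge0$, let $\mathsf S>0$ solve the Riccati equation $\mathsf S=\mathsf Q+\mathsf A^2\mathsf S-\Theta$, where $\Theta=\mathsf A^2\mathsf B^2\mathsf S^2/(\mathsf R+\mathsf B^2\mathsf S)$. The parameters $\mathsf B,\mathsf Q,\mathsf R,\sigma$ may depend on $n$. The optimal cost is
$$b_n^\star=\limsup_{t\to\infty}\ \inf\ \frac1t\,\mathbb E\Big[\sum_{i<t}\big(\mathsf Q\|X_i\|^2+\mathsf R\|U_i\|^2\big)+\mathsf S\|X_t\|^2\Big],$$
where the infimum is over encoders and controllers. Since the horizon is finite inside the infimum, shared randomness does not change $b_n^\star$.

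Without a communication constraint the cost is $b_{\min}=n\sigma^2\mathsf S$. The rate-cost function is the least directed information compatible with cost $b$. Where positive, it equals [1]–[3]
$$\mathbb R(b)=\frac n2\log\Big(\mathsf A^2+\frac{n\Theta\sigma^2}{b-b_{\min}}\Big).$$
Let $b_C$ solve $\mathbb R(b_C)=C$. Then $b_n^\star\ge b_C$, and we study the relative gap
$$\Gamma_n\triangleq\frac{b_n^\star-b_C}{b_C-b_{\min}} .$$

### C. Prior art

Conditions for finite cost were studied by Nair and Evans [4] for noiseless links, and by Sahai and Mitter [5] for noisy ones. The bound $\mathbb R(b)\le C$ is attained by a scalar Gaussian plant over a Gaussian channel [3], [6].

For noiseless links, variable-length codes come within an additive gap of $\mathbb R(b)$ [1], [7], [8]. The most general result of this kind, due to Atay, Chandrasekaran and Kostina [9], has a gap logarithmic in $\mathbb R(b)$. These additive guarantees do not show that the gap vanishes when the whole link carries, say, one bit per step.

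Keeler, Linder and Yüksel [10] analyze fixed-rate control as the rate grows. The work closest to ours is by Khina, Kostina, Khisti and Hassibi [11], who obtain first-order limits over packet-drop links when each packet describes a long frame.

In block source coding, the expected-distortion redundancy is typically half the logarithm of the blocklength [12]–[14]. Over a noisy channel without feedback, Kochman, Ordentlich and Polyanskiy [15] showed that the redundancy can be of square-root order, because of channel fluctuations. The effect studied here has a different cause, and is present on a noiseless link.

### D. Our contribution

Block coding suggests that $\Gamma_n\to0$. We determine the rate of convergence and its exact constant for fixed-rate and erasure links. We also show that every DMC does at least as well as a noiseless link of the same capacity, and that the exponent $1/2$ is the same for all DMCs. For this family of plants, these results answer the fixed-rate and noisy-channel questions of [1].

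### E. Technical approach

The converse tracks the conditional entropy of the state, as in [1], but keeps the slack in the entropy power inequality. That slack is a Fisher information. The posterior score turns out to record the part of the future description to which the encoder is already committed.

If the score rarely jumps, the Fisher information is large. Each jump, on the other hand, confines the posterior to a layer of width about $T^{-1/2}$. A perturbation of bounded energy then increases the entropy by $\frac12\log T$ per jump. We measure these layers one scale at a time, in the spirit of local entropy averages [16].

The matching scheme has three parts:

- a tree of spherical codes [17], with rates tilted as in Derrida's generalized random energy model [18];
- an adaptive scale, as in [19];
- a streaming version of threshold decoding with feedback [20], [21].

### F. Paper organization

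Section II states the results, and Section III reduces control to tracking. Sections IV and V prove the converse and achievability theorems.

## II. Main results

### A. Fully observed system

Put
$$\bar\Gamma_n\triangleq\sqrt{\frac{C}{C-a}\cdot\frac{\log n}{n}} .$$
An *erasure channel* delivers its input, taken from a finite alphabet $\mathcal A$, with probability $1-p$, and otherwise outputs an erasure. Its capacity is $(1-p)\log|\mathcal A|$. The case $p=0$ is fixed-rate quantization.

**Theorem 1.** *For every erasure channel with $0\le p<1$ and $C>\max\{a,0\}$,*
$$\Gamma_n=(1+o(1))\,\bar\Gamma_n .$$

The achievability half holds for all channels.

**Theorem 2.** *For every DMC with $C>\max\{a,0\}$, we have $\Gamma_n\le(1+o(1))\bar\Gamma_n$.*

**Theorem 3.** *For every DMC with $C>\max\{a,0\}$, we have $\liminf_n\sqrt n\,\Gamma_n>0$.*

For a general DMC, Theorems 2 and 3 differ by a factor of order $\sqrt{\log n}$. We have not closed that gap.

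### B. Partially observed system

Suppose that the encoder sees the state in white Gaussian noise, and that its Kalman filter starts in steady state. The filter's estimate then obeys (1), driven by the innovations, and the estimation cost is additive and independent of the code [1, Sec. IV]. Theorems 1–3 therefore continue to hold, with $\sigma^2$ replaced by the variance of the filter's update and with the estimation cost included in $b_{\min}$.

### C. Operational implications

In terms of rate, Theorem 1 reads
$$C-\mathbb R(b_n^\star)=(1+o(1))\sqrt{C(C-a)\frac{\log n}{n}} .$$
Over one unit of time, the link thus carries of order $\sqrt{n\log n}$ nats more than the directed information. For integrators ($a=0$), the relative gap is $(1+o(1))\sqrt{\log n/n}$ at every link rate.

The scheme that attains the limit samples the plants once every $T/(2\sqrt{C(C-a)})$ steps. Its controller acts on each description while the description is still arriving.

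## III. Control and communication separated

Let $S_1=X_1$ and $S_{i+1}=\mathsf AS_i+V_i$. The difference $X_i-S_i$ is a function of $G^{i-1}$, so both ends know it.

Put $\mathsf L=\mathsf B\mathsf S/(\mathsf R+\mathsf B^2\mathsf S)$. Every control can be written as $U_i=-\mathsf L\mathsf A(\hat S_i+X_i-S_i)$, with $\hat S_i$ a function of $G^i$. Completing squares as in [1, Sec. IV], the total cost is
$$t\,b_{\min}+\Theta\sum_{i<t}\mathbb E\|S_i-\hat S_i\|^2 .$$

Rescale the state so that the noise variance is $v\triangleq e^{2C/n}-\mathsf A^2$. Then $b_C-b_{\min}=n\Theta$, and
$$n\Gamma_n=\limsup_{t\to\infty}\ \inf\ \frac1t\sum_{i<t}\big(\mathbb E\|S_i-\hat S_i\|^2-n\big).\tag{2}$$

We use the abbreviations
$$P=e^{2C/n},\qquad \kappa=\frac vP=\frac{2(C-a)}n(1+o(1)).$$
The variance of the noise accumulated over $j=O(T)$ steps is
$$v_j=v\sum_{l<j}\mathsf A^{2l}=\frac{2(C-a)j}{n}\Big(1+\frac{aj}n+O\Big(\frac{j^2}{n^2}+\frac1n\Big)\Big).\tag{3}$$

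## IV. Converse theorems: tools and proofs

### A. Gaussian smoothing

For a square-integrable $Y\in\mathbb R^n$ with conditional density $p(\cdot|O)$, define
$$D_\gamma(Y|O)=\frac n2\log(2\pi\gamma)+\frac{\operatorname{Var}(Y|O)}{2\gamma}-h(Y|O)\ \ge0,$$
$$J_\gamma(Y|O)=\mathbb E\big\|Y-\mathbb E[Y|O]+\gamma\nabla\log p(Y|O)\big\|^2,\qquad J=J_1 .$$

Let $O_1,\dots,O_N$ be finite-valued, each a function of the next, with $J(Y|O_k)<\infty$. Let $Y_s=Y+Z_s$, where $Z$ is an independent standard Brownian motion. Write $p_k^s$ for the density of $Y_s$ given $O_k$, and put
$$\mathcal F_k^s=\sigma(O_k,\,Y_u:u\ge s),\qquad\mu_k=\mathbb E[Y|O_k],\qquad \xi_k^s=Y_s+(1+s)\nabla\log p_k^s(Y_s).$$

The first lemma collects standard facts. Part (i) follows from $\nabla\log p_k^s(Y_s)=-\mathbb E[Z_s|\mathcal F_k^s]/s$ and the projection identity for scores. Part (ii) is de Bruijn's identity [22]. Part (iii) is the innovations formula for likelihood ratios [23], in the time variable $1/s$. Part (iv) integrates the derivative of the minimum mean-square error [24].

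**Lemma 1.**

*(i) For $0<r\le s$, we have $\xi_k^s=\mathbb E[Y-Z_r/r\,|\,\mathcal F_k^s]$. Hence $\xi_k^s$ is a martingale as $k$ increases and $s$ decreases. Also $\mathbb E\|\xi_k^s-\mu_k\|^2\le J(Y|O_k)$, and $J_{\gamma+s}(Y_s|O_k)$ is nonincreasing in $s$.*

*(ii) $\frac{d}{ds}D_{\gamma+s}(Y_s|O_k)=-J_{\gamma+s}(Y_s|O_k)/(2(\gamma+s)^2)$. In particular $D_1\le J/2$.*

*(iii) For $k<j$ and $0\le s<u\le\infty$, with $\Delta^r=(\xi_j^r-\xi_k^r)/(1+r)$,*
$$\log\frac{\mathbb P(O_j|Y_s,O_k)}{\mathbb P(O_j|Y_u,O_k)}=\frac12\int_s^u\|\Delta^r\|^2dr+\int_s^u\langle\Delta^r,d\tilde Z_r\rangle .$$
*The last term is a backward Itô integral against a Brownian motion independent of $O_j$. Conditioning on $Y_\infty$ is vacuous.*

*(iv) $\int_0^\infty\mathbb E\|\operatorname{Cov}(Y|\mathcal F_k^s)\|_F^2\,s^{-2}ds=\operatorname{Var}(Y|O_k)$.*

The definition of $D_1$ also gives
$$\mathbb E\|\mu_j-\mu_k\|^2=2I(Y;O_j|O_k)+2D_1(Y|O_k)-2D_1(Y|O_j).\tag{4}$$

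The increments of $\xi$ are orthogonal to the past in expectation. We need them to be nearly orthogonal on each sample path. Put $\chi(u)=\max_k(\mathbb E\|\operatorname{Cov}(Y|\mathcal F_k^u)\|_F^2)^{1/4}$.

**Lemma 2.** *Let $u\in[\tau_0,1/\tau_0]$, $0<s\le u$ and $k\le j$. For every $\mathcal F_k^u$-measurable unit vector $e$,*
$$\big(\mathbb E\langle\xi_j^s-\xi_k^u,e\rangle^2\big)^{1/2}\le K(\tau_0)\big(s^{-1/2}+\chi(u)\big).$$

*Proof.* By Jensen's inequality we may assume $s\le u/2$. Put $\Phi_s=Y-Z_s/s$. The vector $\eta=\Phi_s-\Phi_u$ is $\mathcal N(0,(1/s-1/u)\mathsf I)$ and is independent of $e$. Write
$$\xi_j^s-\xi_k^u=\big(\mathbb E[\Phi_s|\mathcal F_j^s]-\Phi_s\big)+\eta+\big(\Phi_u-\mathbb E[\Phi_u|\mathcal F_k^u]\big).$$

The vector $\Phi_s$ differs by $(1+s)\frac u{u-s}\eta$ from the $\mathcal F_j^s$-measurable vector $Y_s-(1+s)\frac{Y_u-Y_s}{u-s}$. The first two terms therefore have $L^2$ norm at most $Ks^{-1/2}$ in the direction $e$. Since $\Phi_u=(1+1/u)Y-Y_u/u$, the third has norm at most $(1+1/u)\chi(u)$ in that direction. ∎

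### B. The entropy balance

Fix an encoder, and define
$$x_i=\operatorname{Var}(S_i|G^i)-n,\qquad h_i=h(S_i|G^i)-\frac n2\log2\pi e\ \le\ \frac{x_i}2,$$
$$\lambda_i=D_1(S_i|G^i)-D_P(S_{i+1}|G^i),\qquad L_i=C-I(S_{i+1};G_{i+1}|G^i)+\lambda_i .$$
We call $L_i$ the *loss* at step $i$.

The next lemma uses only that $S_{i+1}=\mathsf AS_i+V_i$ on the steps concerned, and that $S_i$ is independent of future plant and channel noise. We will also apply it to a perturbed source.

**Lemma 3.**

*(a) $L_i\ge\lambda_i\ge0$ and $h_{i+1}-h_i=L_i-\kappa x_i/2$.*

*(b) $e^{2h_{i+1}/n}\ge(1-\kappa)e^{2h_i/n}+\kappa$.*

*Now let $w=O(T)$ and $Y=S_{i_0+w}$, and suppose that $h_{i_0}\ge-1$ and $x_{i_0}=O(n)$.*

*(c) For $i_0\le i<i_0+w$, we have $J(Y|G^i)^{1/2}\le(1+o(1))(2\lambda_i/\kappa)^{1/2}+O(w/\sqrt n)$.*

*(d) If $h_{i_0}=O(T)$, then for $i_0\le i<j\le i_0+w$,*
$$I(Y;G^j|G^i)\ge(j-i)C-\sum_{l=i_0}^{i_0+w-1}L_l-O\Big(\frac{w(w+|h_{i_0}|)}n\Big).$$

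*Proof.* Since $P=\mathsf A^2+v$, Lemma 1(i)–(ii) gives
$$\lambda_i\ge\frac{\kappa}{2P}J_P(S_{i+1}|G^i).\tag{5}$$
One channel use carries at most $C$ nats, so $L_i\ge\lambda_i$. For the identity in (a), substitute $\operatorname{Var}(S_{i+1}|G^i)=\mathsf A^2(n+x_i)+nv$ into the definition of $D_P$. Part (b) is the conditional entropy power inequality, used as in [1].

For (c), Lemma 1(i) and scaling give $J_\gamma(Y|G^i)\le(1+o(1))J_P(S_{i+1}|G^i)$ for some $\gamma=1+O(w/n)$. We have $\operatorname{Var}(Y|G^i)=O(n)$, so replacing $\gamma$ by $1$ changes the square root by a factor $1+o(1)$ and an additive $O(w/\sqrt n)$. Now use (5).

For (d), the entropy power inequality and (3) give
$$h(Y|G^{i_0})-h(S_{i_0}|G^{i_0})\ge\frac n2\log\big(\mathsf A^{2w}+v_we^{-2h_{i_0}/n}\big)=wC-O\Big(\frac{w(w+|h_{i_0}|)}n\Big).$$
By (b), $h_l\ge-1$ and hence $x_l\ge-2$ for $l\ge i_0$. So (a) gives $h_{i_0+w}-h_{i_0}\le\sum_lL_l+\kappa w$. This proves (d) for the whole interval. Each omitted step contributes at most $C$. ∎

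By (b), we have $h_i\ge-1$ and $x_i\ge-2$ after a number of steps that does not depend on the horizon. We discard the earlier steps.

### C. Commitment versus revision

Define the *entropy gain*
$$\mathcal G(Y|O)=\sup_\zeta\ \big[h(Y+\zeta|O)-h(Y|O)\big]\ \ge0 .$$
The supremum is over vectors $\zeta$ generated from $(Y,O)$ and fresh randomness, with $\mathbb E[\zeta|Y,O]=0$ and $\mathbb E\|\zeta\|^2\le1$.

The following inequality is the main step of the paper.

**Proposition 1.** *Fix $N\ge2$. For each $n$, let $O_1,\dots,O_N,O$ be finite-valued, each a function of the next, and let $h(Y|O)$ be finite. Let $q$ be of exact order $T$. Assume:*

- *(A1) $\operatorname{Var}(Y|O_1)=O(n)$, $H(O_N|O_1)=O(T)$, and $J(Y|O_k)=O(T)$ for all $k$;*
- *(A2) $H(O_N|Y,O_1)=O(\log n)$;*
- *(A3) $-\log\mathbb P(O_j|O_k)\ge(j-k)q-o_P(T)$ for $k<j$.*

*Then, with $\bar J=\frac1N\sum_kJ(Y|O_k)$,*
$$\Big(1+\frac{4\,\mathcal G(Y|O)}{\log n}\Big)\Big(1+\frac{\bar J}q\Big)\ge N-o(1).$$

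*Proof.* We define a random number $m$ of jumps. We then bound $\bar J$ from below when $m$ is small, and $\mathcal G$ from below when $m$ is large.

**Step 1: scales.** By (A1), (4) and Lemma 1, $\mathbb E\|\xi_k^s-\mu_1\|^2=O(T)$ uniformly in $s$.

Fix small $\theta,\tau_0>0$. By Lemma 1(iv), there is $\tau\in[\tau_0,2\tau_0]$ with $\chi(\tau)=O(n^{1/4})=o(\sqrt T)$. Similarly, $\int_\tau^{1/\tau}\chi(s)\,ds=o(\sqrt T)$.

Let $M=\lfloor\sqrt{\log n}\rfloor$. Let $s_i=s_0\Lambda^i$ run from $s_0=(\log n)/T$ to $s_M=(NT)^{-1/2}$, so that
$$M\log\Lambda=\big(\tfrac14+o(1)\big)\log n .\tag{6}$$
Take $i$ uniform on $\{1,\dots,M\}$ and independent of everything else. Put
$$\alpha_k=\frac{\xi_k^{s_i}-\mu_1}{\sqrt T},\qquad d_k=\alpha_N-\alpha_k,\qquad e_l=\frac{\xi_l^\tau-\xi_{l-1}^\tau}{\sqrt T},\qquad E_k^s=-\log\mathbb P(O_N|Y_s,O_k).$$
The vectors $\alpha_k$ and $e_l$ have bounded second moments.

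Let $\mathcal D_i$ be the set of integer powers of two in $[s_{i-1}\log n,\,s_i]$. We claim that
$$\sup_{s_{i-1}\le s\le s_i}\frac{\|\xi_k^s-\xi_k^{s_i}\|}{\sqrt T}=o_P(1),\tag{7}$$
$$\max_{s\in\mathcal D_i}\Big|\frac{E_k^s}{sT}-\frac{\|d_k\|^2}2\Big|=o_P(1),\tag{8}$$
$$\langle d_k,e_l\rangle=o_P(1)\qquad(l\le k).\tag{9}$$

For (7), Doob's inequality and orthogonality of increments bound the mean square of the left side by $4J(Y|O_k)/(MT)$.

For (8), Lemma 1(iii) and (A2) give $\mathbb EE_k^s=O(\log n+sT)$. Hence $E_k^{s_{i-1}}=o_P(s_{i-1}T\log n)$. Apply Lemma 1(iii) on $[s_{i-1},s]$. By (7), the drift is $sT(\|d_k\|^2/2+o_P(1))$ uniformly over $\mathcal D_i$. The stochastic integral has variance $O(sT)$. Chebyshev's inequality and a union bound control it, since $\sum_{s\in\mathcal D_i}1/(sT)=o(1)$.

For (9), apply Lemma 2 to $\xi_N^{s_i}-\xi_k^\tau$ and to $\xi_k^{s_i}-\xi_k^\tau$ in the direction of $e_l$.

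**Step 2: few jumps force a large Fisher information.** Call a pair $k<l$ *active* if $|\langle d_k,e_l\rangle|>\theta$. Set $l_0=1$. Given $l_{p-1}$, let $l_p$ be the least $l$ for which some pair $(k,l)$ with $k\ge l_{p-1}$ is active, and let $k_p$ be the least such $k$. Let $m$ be the number of pairs found, and put $l_{m+1}=N+1$.

For $k<j$ we have
$$\|\xi_k^{s_i}-\mu_k\|^2\ge\|\xi_j^\tau-\mu_k\|^2+2\langle\xi_k^{s_i}-\xi_j^\tau,\ \xi_j^\tau-\mu_k\rangle .$$
The inner product equals
$$\langle\xi_N^{s_i}-\xi_j^\tau,\ \xi_j^\tau-\mu_k\rangle-\langle\xi_N^{s_i}-\xi_k^{s_i},\ \xi_k^\tau-\mu_k\rangle-T\sum_{k<l\le j}\langle d_k,e_l\rangle .$$
By Lemma 2, the first two terms are $o_P(T)$. If no pair $(k,l)$ with $l\le j$ is active, the third is at most $N\theta T$ in absolute value.

Next, for $\tau\le s\le1/\tau$,
$$\|\xi_j^\tau-\mu_k\|^2\ge\|\xi_j^s-\xi_k^s\|^2+2\langle\xi_j^\tau-\xi_j^s,\ \xi_j^s-\mu_k\rangle+2\langle\xi_j^s-\xi_k^s,\ \xi_k^s-\mu_k\rangle .$$
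Integrate against $ds/(1+s)^2$, which has mass less than one. By Lemma 2, the inner products contribute $o_P(T)$.

Lemma 1(iii) on $[0,\infty]$, together with (A2) and (A3), gives
$$\int_0^\infty\frac{\|\xi_j^s-\xi_k^s\|^2}{(1+s)^2}\,ds\ge2(j-k)q-o_P(T).$$
The part of this integral outside $[\tau,1/\tau]$ has mean at most $K\tau_0T$.

If $l_p\le k<l_{p+1}$, we may take $j=l_{p+1}-1$. Put $n_p=l_{p+1}-l_p$, so that $\sum_pn_p=N$. Summing over $k$,
$$\sum_k\|\xi_k^{s_i}-\mu_k\|^2\ge q\sum_{p=0}^mn_p(n_p-1)-\Xi-o_P(T)\ \ge\ q\Big(\frac{N^2}{m+1}-N\Big)-\Xi-o_P(T).$$
Here $\Xi\ge0$ and $\mathbb E\Xi\le K(\theta+\tau_0)T$, with $K$ independent of $\theta$ and $\tau_0$.

The left side is nonnegative and the main term is $O(T)$, so we may truncate the $o_P(T)$ term and take expectations. Jensen's inequality gives
$$(1+\mathbb Em)\Big(1+\frac{\bar J}q+K(\theta+\tau_0)+o(1)\Big)\ge N .\tag{10}$$

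**Step 3: each jump removes a dimension.** As a function of $(Y_\tau,O_N)$, choose an $N$-dimensional subspace containing $e_2,\dots,e_N$, and an orthonormal basis for it. Let $\Pi$ be the orthogonal projection onto it, and identify $y=\Pi Y$ with a point of $\mathbb R^N$. Put
$$\mathcal C=(O,\ Y_\tau,\ Y-\Pi Y).$$

The bridge $Z_s^\circ=Z_s-(s/\tau)Z_\tau$, $s\le\tau$, is independent of $(Y,O,Y_\tau)$, and
$$Y_s=(1-s/\tau)Y+(s/\tau)Y_\tau+Z^\circ_s .$$
For fixed $(\mathcal C,Z^\circ,i)$, all quantities in (7)–(9), and $m$, are therefore functions of $y$.

Fix $\epsilon_0>0$. Choose $R$ so that all $\|\alpha_k\|$ and $\|e_l\|$ are at most $R$ with probability at least $1-\epsilon_0$. Let $\epsilon>0$ be small in terms of $N,\theta,R$. Let $\mathcal E$ be the event that these bounds hold and that the left sides of (7)–(9) are at most $\epsilon$ in absolute value.

Give $y$ the label $0$ outside $\mathcal E$. On $\mathcal E$, label it by $m$, the indices $k_p$, and the values of $\Pi\alpha_k$ and $\|d_k\|^2$ rounded to precision $\epsilon$. The number of labels is bounded in $n$.

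Put $\rho_i=s_i\sqrt T$. Let $y$ and $y+z$ have the same nonzero label, where
$$4\sqrt\epsilon\,\rho_{i-1}\log n\le\|z\|\le\sqrt\epsilon\,\rho_i .\tag{11}$$
Choose $s\in\mathcal D_i$ with $s\le\|z\|/\sqrt{\epsilon T}<2s$. Moving $y$ by $z$ moves $Y_s$ by $z'=(1-s/\tau)z$.

By (7) and the equality of labels, the values of $\Pi\nabla\log p_k^s$ at $Y_s$ and at $Y_s+z'$ differ by at most $K\epsilon\sqrt T$. The function $\log p_k^s(\cdot)+\|\cdot\|^2/(2s)$ is convex. Its tangent inequalities at the two points give
$$\big|\log p_k^s(Y_s+z')-\log p_k^s(Y_s)-\langle\nabla\log p_k^s(Y_s),z'\rangle\big|\le\frac{\|z\|^2}{2s}+K\epsilon\sqrt T\|z\|\le K\sqrt{\epsilon T}\,\|z\| .$$

By Bayes' rule, $E_k^s=\log p_k^s(Y_s)-\log p_N^s(Y_s)-\log\mathbb P(O_N|O_k)$. By (8), its values at the two points differ by at most $K\epsilon sT\le K\sqrt{\epsilon T}\|z\|$. Subtracting the last display for $k$ and for $N$, and using (7), we obtain
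$$|\langle d_k,z\rangle|\le K\sqrt\epsilon\,\|z\|\qquad\text{for all }k.\tag{12}$$
Here $d_k$ may be evaluated at any fixed point with the given label.

Consider the $m\times m$ matrix with entries $\langle d_{k_p},e_{l_r}\rangle$. Its entries are at most $2R^2$ in absolute value, and its diagonal entries exceed $\theta$ in absolute value. For $r<p$ we have $l_r\le k_p$, so (9) makes those entries at most $\epsilon$.

For small $\epsilon$, the least singular value of this matrix is therefore bounded below in terms of $N,\theta,R$. The same is true of the matrix with columns $\Pi d_{k_1},\dots,\Pi d_{k_m}$. By (12), the projection of $z$ onto the orthogonal complement of these columns in $\mathbb R^N$ has norm at least $\|z\|/2$.

Take a set of diameter at most $\sqrt\epsilon\rho_i$ on which the label is constant and nonzero. A subset separated by the lower distance in (11) remains separated, up to a factor $2$, after projection onto this $(N-m)$-dimensional complement. It therefore has $O(\Lambda^{N-m})$ points. Consequently, within a cube of side $\rho_i$, the points with a given nonzero label meet $O((\log n)^N\Lambda^{N-m})$ grid cubes of side $\rho_{i-1}$. For the label $0$ we use the trivial bound $O(\Lambda^N)$.

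Write $[y]_\rho$ for the grid cube of side $\rho$ that contains $y$. Conditioning on the independent bridge does not change entropies. Thus, for each value of $i$,
$$H\big([y]_{\rho_{i-1}}\,\big|\,[y]_{\rho_i},\mathcal C\big)\le\big(N-\mathbb E[m1_{\mathcal E}\,|\,i]\big)\log\Lambda+O(\log\log n).$$
Summing over $i$,
$$H\big([y]_{\rho_0}\,\big|\,[y]_{\rho_M},\mathcal C\big)\le\big(N-\mathbb E[m1_{\mathcal E}]\big)M\log\Lambda+o(\log n).\tag{13}$$

**Step 4: lost dimensions give entropy gain.** Let $\zeta=\rho_M\Pi Z'$, where $Z'$ is a fresh standard Gaussian vector. Since $\rho_M=N^{-1/2}$, this choice is admissible.

We have $h(y|\mathcal C)\le H([y]_{\rho_0}|\mathcal C)+N\log\rho_0$. Also $H([y]_{\rho_M}|y+\zeta,\mathcal C)=O(1)$, so
$$h(y+\zeta|\mathcal C)=I(y;y+\zeta|\mathcal C)+h(\zeta|\mathcal C)\ge H([y]_{\rho_M}|\mathcal C)+N\log\rho_M-O(1).$$
The chain rule and (13) now give
$$h(Y+\zeta|Y_\tau,O)-h(Y|Y_\tau,O)\ge\mathbb E[m1_{\mathcal E}]\,M\log\Lambda-o(\log n).$$

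It remains to remove the conditioning on $Y_\tau$. Since $\mathbb E\langle Z_\tau,\zeta\rangle=0$,
$$h(Y_\tau|Y+\zeta,O)\le h(Z_\tau-\zeta)\le h(Z_\tau)+\frac1{2\tau}.$$
Hence $I(Y+\zeta;Y_\tau|O)\ge I(Y;Y_\tau|O)-1/(2\tau)$. Using (6), we conclude that
$$\frac{4\,\mathcal G(Y|O)}{\log n}\ge\mathbb Em-N\epsilon_0-o(1).$$
Combine this with (10), and let $\epsilon_0,\theta,\tau_0\to0$ after $n\to\infty$. ∎

### D. Proofs of the converse theorems

*Proof of the converse in Theorem 1.* Put $x=n\Gamma_n$. Passing to a subsequence, we may assume $x=O(T)$. Fix $\beta>0$, $N\ge2$ and $H\ge1$, and set
$$\ell=\lceil\beta T\rceil,\qquad w=N\ell,\qquad q=\ell C,\qquad \bar n=w\lceil Hn/w\rceil .$$

Take a nearly optimal code with a very long horizon. Averaging (2) over starting times gives a stretch $[j,j+\bar n]$ such that
$$\frac\kappa2\sum_{i=j}^{j+\bar n-1}x_i+\frac{x_j+x_{j+\bar n}}2\le\frac{(\kappa\bar n+2)(x+2)}2 .$$

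Divide the stretch into windows of $w$ steps, and define an auxiliary source. It starts from $S_j$ and is driven by the same noises. At the end of each window we add to it an admissible $\zeta$ whose entropy gain, given all channel outputs so far, is nonnegative and within $1$ of $\mathcal G$. The encoder and the channel outputs are unchanged.

Each $\zeta$ has mean zero given the original source, all outputs and the earlier perturbations. So the perturbations raise each $x_i$ by at most $e^{2|a|\bar n/n}\bar n/w=o(T)$. From now on, $L_i,\lambda_i,h_i,x_i$ refer to the auxiliary source.

Sum Lemma 3(a) over the stretch and use $h_i\le x_i/2$. The losses and entropy gains add up to at most
$$(\kappa\bar n+2)\,x/2+o(T).$$
In particular $h_i=O(T)$ throughout the stretch. Also $h_i\ge-1$ and $x_i=O(n)$ throughout.

Hence some window $[i_0,i_0+w]$ satisfies
$$\sum_{i=i_0}^{i_0+w-1}L_i+\mathcal G(Y|O)\le\frac{w\kappa x}2\Big(1+\frac2{\kappa\bar n}\Big)+o(\log n)=O(\log n).\tag{14}$$
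Here $O=G^{i_0+w}$, and $Y$ is the auxiliary source at time $i_0+w$, before it is perturbed.

Choose times $i_1<\dots<i_N$ in $[i_0,i_0+w)$, spaced $\ell$ apart, such that $\ell\sum_k\lambda_{i_k}\le\sum_i\lambda_i$. Let $O_k$ consist of $G^{i_k}$ and the erasure pattern of the whole window. The later erasures are independent of $(Y,G^{i_k})$, so Lemma 3(c) gives
$$\frac\kappa2w\bar J\le\sum_iL_i+o(\log n).\tag{15}$$

We check the assumptions of Proposition 1. We have $H(O_j|O_k)\le(j-k)q$, so (A1) follows from (14) and (15). Lemma 3(d) gives $I(Y;O_j|O_k)\ge(j-k)q-O(\log n)$, which proves (A2).

For (A3), let $U$ be $\log|\mathcal A|$ times the number of unerased symbols in $(i_k,i_j]$. Then $U=(j-k)q+o_P(T)$. The variable $U'=U+\log\mathbb P(O_j|O_k)$ satisfies $\mathbb Ee^{-U'}\le1$ and $\mathbb EU'=O(\log n)$. Hence $\mathbb E|U'|=O(\log n)$, which proves (A3).

Proposition 1 and the inequality of arithmetic and geometric means yield
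$$\frac\kappa2w\bar J+\mathcal G(Y|O)\ge(1-o(1))\,w\sqrt{\frac{\kappa C\log n}2}-\frac{\kappa wq}2-\frac{\log n}4 .$$
Combine this with (14) and (15), and divide by $w\kappa T/2$:
$$\frac xT\Big(1+\frac1{(C-a)H}\Big)\ge\sqrt{\frac C{C-a}}-\beta C-\frac1{4(C-a)N\beta}-o(1).$$
Let $H\to\infty$ and $N\to\infty$, and then $\beta\to0$. ∎

*Proof of Theorem 3.* Suppose that $x=n\Gamma_n=o(\sqrt n)$ along a subsequence. Choose $w$ with $x+1=o(w)$ and $w=o(\sqrt n)$.

For fixed $n$, a nearly optimal code of horizon $t$ has $h_i=O(\log t)$. By Lemma 3(a), its average loss is $O((x+1)/n)$. Markov's inequality therefore gives a time $i_0$ with
$$\sum_{i=i_0}^{i_0+w}L_i=o(1),\qquad\lambda_{i_0}+\lambda_{i_0+w}=o(w/n),\qquad x_{i_0}=o(w).$$

Let $Y=S_{i_0+w+1}$, $O_1=G^{i_0}$, $O_2=G^{i_0+w}$ and $\delta=\mu_2-\mu_1$. Lemma 3 and (4) give
$$J(Y|O_k)=o(w),\qquad I(Y;O_2|O_1)=wC-o(1),\qquad\mathbb E\|\delta\|^2=2wC+o(w).$$
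Thus $\mathbb E\|\xi_2^s-\xi_1^s-\delta\|^2=o(w)$ uniformly in $s$.

Lemma 1(iii) on $[0,\infty]$ shows that $\|\delta\|^2/2\le-\log\mathbb P(O_2|O_1)$, up to an error of $L^1$ norm $o(w)$. The right side has $O(1)$ mean excess over $Kw$, since the output alphabet is finite. It follows that $\mathbb P[\|\delta\|^2\ge wC]$ is bounded away from zero.

Let $s=\theta/w$ with $0<\theta\le1$. Lemma 1(iii) on $[0,s]$ gives
$$\imath\triangleq\log\frac{\mathbb P(O_2|Y,O_1)}{\mathbb P(O_2|Y_s,O_1)}=\sqrt s\,\|\delta\|\,Z'+\frac s2\|\delta\|^2+o_P(1),\qquad\mathbb E\imath=\theta C+o(1),$$
where $Z'$ is a standard normal variable independent of $\delta$. The mean total variation distance between the two conditional laws of $O_2$ is $\mathbb E(1-e^{-\imath})_+$. It is therefore at least $\sqrt\theta/K$ for large $n$.

We now bound the same distance from above. Distinct rows of $W$ are a positive distance apart. For independent $F,F'\sim\pi$, Pinsker's inequality therefore gives
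$$\mathbb E\|W_F-\pi W\|_1\le\mathbb E\|W_F-W_{F'}\|_1\le K\,\mathbb E\|W_F-W_{F'}\|_1^2\le K\,I(\pi,W).$$

Couple the two conditional laws one symbol at a time, comparing each transition with $W_{F_i}$. Their mean distance is at most
$$K\sum_i\big[I(F_i;G_i|Y,G^{i-1})+I(F_i;G_i|Y_s,G^{i-1})\big]\le K\big[2wC-I(Y;O_2|O_1)-I(Y_s;O_2|O_1)\big].$$
The right side is $K\theta C+o(1)$. The constants do not depend on $\theta$, so the two bounds are contradictory for small $\theta$. ∎

## V. Achievability theorems: tools and proofs

We may use shared randomness, as noted in Section I-B. The first tool makes a DMC behave like a noiseless link with a short random delay.

**Lemma 4.** *For a DMC of capacity $C>0$ there is $K$ such that the following holds for all large $g$. Let a packet of $r\in[gC-3,gC-2]$ nats be released every $g$ steps. There is a randomized feedback code such that, for every packet sequence, every time and every $x\ge1$, all but the $x$ most recent packets are decoded correctly with probability at least $1-Ke^{-x/K}$.*

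*Proof.* Let $\imath(f;y)$ be the information density under a capacity-achieving input distribution, and let $\imath_{\max}$ be its maximum. At each step, assign every finite packet sequence a fresh symbol drawn from that distribution. Put $\rho=r+1$, and let $a_i$ be the number of packets released by step $i$.

Every infinite packet sequence, or *path*, has a metric
$$m_0=0,\qquad m_i=\min\{m_{i-1}+\imath(f_i;G_i),\ a_i\rho\},$$
where $f_i$ is the symbol assigned to its prefix of length $k_i$. This length is $k_i=\min\{a_i,\hat k_{i-1}+1\}$, where $\hat k_i\rho$ is the largest multiple of $\rho$ reached by any path up to step $i$.

The encoder sends the symbol of the true path. The decoder outputs the first $\hat k_i$ packets of a path that was the first to reach $\hat k_i\rho$.

Along the true path, the terms $\imath_l=\imath(f_l;G_l)$ are i.i.d. and bounded, with mean $C\ge(\rho+1)/g$. Unrolling the recursion gives
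$$a_i\rho-m_i\le\rho+\max_{j\le i}\sum_{j<l\le i}(\rho/g-\imath_l).$$
For large $K$ we have $\mathbb E\exp\{(\rho/g-\imath_l)/(Kg)\}\le1$. The maximal inequality then gives
$$\mathbb P[\hat k_i<a_i-x/2]\le Ke^{-x/K}.$$

Just before the first step with $k_i\ge j$, every metric is at most $(j-1)\rho+\imath_{\max}$. Consider a path that first differs from the truth in packet $j$. From that step on, each of its symbols is independent of the corresponding output, so $\exp\sum\imath$ is a supermartingale along it. It reaches $k\rho$ with probability at most $\exp(\imath_{\max}-(k-j+1)\rho)$.

Whether a path is the first to reach $k\rho$ depends only on its first $k$ packets. There are at most $e^{(k-j+1)r}$ such wrong prefixes. One of them is output with probability at most $e^{\imath_{\max}-(k-j+1)}$. Summing over $j\le a_i-x$ and $k\ge a_i-x/2$ completes the proof. ∎

The second tool is a quantizer that can be decoded in $N$ stages, but pays the $\frac12\log T$ redundancy only once. Fix $N\ge2$ and $r_0$ of exact order $T$. Define $c$ by $(1-c^2)^{n/2}=e^{-r_0}$, so that $c^2$ has order $T/n$. Put $\omega=\sqrt{\log n}$.

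Take a tree of depth $N$ whose branching numbers $M_l$ are powers of two, with
$$\log M_1=r_0+T^{2/3},\qquad\log M_l=r_0\quad(1<l<N),\qquad\log M_N=r_0-T^{2/3}+\tfrac12\log T+\omega,$$
each up to $O(1)$. Label its edges with independent uniform unit vectors in $\mathbb R^n$.

Given $e_0\in\mathbb R^n$ and a scalar $\gamma$, define along each path $u_1,\dots,u_N$
$$e_l=e_{l-1}-\gamma u_l,\qquad c_l=\langle u_l,e_{l-1}\rangle/\|e_{l-1}\| .$$
If $e_{l-1}=0$, use any fixed direction in its place. Call a path *good* if $|c_l/c-1|\le T^{-1/2}$ for all $l$ and $\sum_lc_l\ge Nc$.

**Lemma 5.** *For large $n$ and all $e_0,\gamma$, a good path exists with probability at least $1-n^{-2}$.*

*Proof.* By rotational invariance, the correlations on all edges of the tree are i.i.d. Their density is $K_n(1-z^2)^{(n-3)/2}$, where $K_n$ has order $\sqrt n$.

Write $c_l=c(1+\theta_l)$. Consider the region where all $|\theta_l|\le T^{-1/2}$ and $0\le\sum_l\theta_l\le1/T$. It has volume of order $T^{-(N+1)/2}$. On it, the joint density of the $\theta_l$ has order $(c\sqrt n)^Ne^{-Nr_0}$. A fixed path is therefore good with probability at least $T^{-1/2}e^{-Nr_0}/K$.

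Let $\nu$ be the number of good paths through a fixed first edge. Then $M_1\mathbb E\nu\ge e^\omega/K$.

Given one good path, the expected number of other good paths that leave it after level $j\ge1$ is at most
$$M_{j+1}\cdots M_N\,e^{-(N-j)r_0+O(\sqrt T)}=e^{-T^{2/3}+O(\sqrt T)} .$$
Hence $\mathbb E\nu^2\le2\mathbb E\nu$, and $\mathbb P[\nu>0]\ge\mathbb E\nu/2$. The $M_1$ subtrees are independent, so the failure probability is at most $\exp(-e^\omega/(2K))\le n^{-2}$. ∎

*Proof of Theorem 2.* Let $g=\lceil\sqrt n\rceil$ and $\eta=n^{-1/4}$. Let $w$ be the multiple of $g$ nearest to $T/(2\sqrt{C(C-a)})$. The packets of Lemma 4 carry $wC-O(\omega)$ nats per $w$ steps. Choose $r_0$ by
$$Nr_0=wC-\tfrac12\log T-K_0\,\omega .$$
For large $K_0$, a tree path and a header of $O(\log\log n)$ bits fit in these packets.

*Encoder.* Once every $w$ steps, the encoder computes the error $e_0$ between the source and the prediction formed from all earlier descriptions. Let $y=\|e_0\|$.

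The encoder maintains a scale $z$, initially $\log\sqrt n$. It moves $z$ as close as possible to $\log(y+\sqrt n)$ by adding $\eta j$, for an integer $|j|\le\log n$. It then sets $\gamma=c(e^z-\sqrt n)$ and draws a fresh tree.

If $|\log(y+\sqrt n)-z|\le2\eta$ and a good path exists, the encoder selects one. Otherwise it skips the block, and we put $e_l=e_0$ for all $l$. During the next $w$ steps it sends $j$, a skip flag, and the edges of the path in order. Each edge adds $\gamma u_l$ to the estimate of the sampled state.

*Error at the sampling times.* Along a selected path,
$$\|e_l\|^2=(1-c_l^2)\|e_{l-1}\|^2+(\gamma-c_l\|e_{l-1}\|)^2 .\tag{16}$$
By induction on $l$, the last term is $O(c^2\eta^2)(y^2+n)$, and $|\|e_l\|-y|=O(T/n)(y+\sqrt n)$. Since $\log(1-z^2)$ is concave and decreasing for $z>0$, a good path satisfies
$$\|e_N\|^2\le(1-c^2)^Ny^2+O(c^2\eta^2)(y^2+n).$$

The next error norm is $y'=\|\mathsf A^we_N+V'\|$, where $V'\sim\mathcal N(0,v_w\mathsf I)$ is independent of the past. Put
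$$U=\big(|\log(y+\sqrt n)-z|-\eta\big)_+,\qquad\mathcal L=(y^2+n)e^{2U},\qquad\psi=\mathsf A^{2w}(1-c^2)^N .$$
Note that $1-\psi$ is positive and has order $T/n$.

Between blocks, $\log(y+\sqrt n)$ changes by at most $O(T/n)+\|V'\|/\sqrt n$. The update rule therefore gives
$$U'\le(U-\eta)_++\big(\|V'\|/\sqrt n-\tfrac12\eta\log n\big)_+ .$$
We have $\mathbb E\|V'\|^2=O(T)=o(n\eta^2\log^2n)$. By the Gaussian tail bound, the last term changes the conditional mean of $\mathcal L'$ only by a factor $1+O(n^{-2})$.

If $U\le\eta$, apply Lemma 5 and the bound on $\|e_N\|$. If $U>\eta$, the factor $e^{2U}$ shrinks by $e^{-2\eta}$, and $\eta\gg T/n$. In both cases,
$$\mathbb E[\mathcal L'\,|\,\text{past}]\le\big(\psi+O(c^2\eta^2)\big)\mathcal L+n(1-\psi)+nv_w .$$
Thus $\mathbb E\mathcal L=O(n)$ at all times. After a transient that does not depend on the horizon,
$$\mathbb Ey^2\le nP_*+O(\sqrt n),\qquad P_*=\frac{v_w}{1-\psi}.$$
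Using (3) and $\psi=\exp(2(aw-Nr_0)/n)$, we find
$$nP_*=n+Cw+\frac{T^2}{4(C-a)w}+o(T).\tag{17}$$

*Error between sampling times.* By (16), whether or not the block is skipped,
$$\|e_N\|^2\ge\big(1-c^2(1+o(1))\big)^{N-l}\|e_l\|^2 .$$
Also $\mathbb Ey'^2=\mathsf A^{2w}\mathbb E\|e_N\|^2+nv_w$. Hence $\mathbb E\|e_l\|^2\le(1-c^2)^lnP_*+o(T)$.

Let $\tilde S_i$ be the estimate built from the true packets, omitting the $x_0=\lceil\log^{1/4}n\rceil$ most recent ones. Note that $x_0g=o(T)$. When $l\in\{1,\dots,N\}$ is the last level used, the sample is $j\le(l+1)w/N+o(T)$ steps old. So
$$\mathbb E\|S_i-\tilde S_i\|^2=\mathsf A^{2j}\mathbb E\|e_l\|^2+nv_j\le nP_*+\frac{2Cw}N+o(T).\tag{18}$$

*Channel errors.* The actual estimate $\hat S_i$ is built in the same way from the decoded packets, with zeros in place of missing ones.

Suppose that the oldest wrong packet is $x\ge x_0$ packets old. At most $x+2$ blocks are affected, and each changes $z$ by at most $\eta\log n$. Therefore
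$$\|\hat S_i-\tilde S_i\|\le K(x+2)\,e^{o(1)x}\,c\sqrt{\mathcal L},$$
where $\mathcal L$ is evaluated at the last unaffected block, or is $n$ if there is none. Lemma 4 holds conditionally on the packet sequence. Summing over $x\ge x_0$ gives
$$\mathbb E\|\hat S_i-\tilde S_i\|^2=o(c^2n)=o(T).$$

To control the cross term, let $\bar S_i$ be the conditional mean of $S_i$ given the trees and the packets released so far. Each packet carries at most $gC$ nats. The entropy power recursion of Lemma 3(b), taken $g$ steps at a time, has fixed point
$$\frac{v_g}{e^{2gC/n}-\mathsf A^{2g}}=1-O(g/n).$$
After a transient, it follows that $\mathbb E\|S_i-\bar S_i\|^2\ge n-O(g)$.

By orthogonality, (17) and (18), we get $\mathbb E\|\bar S_i-\tilde S_i\|^2=O(T)$. Given the trees and the packets, $\hat S_i$ is independent of $S_i$. Consequently,
$$\mathbb E\langle S_i-\tilde S_i,\ \tilde S_i-\hat S_i\rangle=\mathbb E\langle\bar S_i-\tilde S_i,\ \tilde S_i-\hat S_i\rangle=o(T).$$

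Thus (18) also holds for $\hat S_i$. By (2), (17) and the choice of $w$,
$$n\Gamma_n\le T\sqrt{\frac C{C-a}}+\frac{2Cw}N+o(T).$$
Letting $N\to\infty$ proves Theorem 2, and completes the proof of Theorem 1. ∎

## VI. Conclusion

For many Gaussian plants on a shared serial link, the rate-cost function is attained asymptotically over every DMC with feedback. On fixed-rate and erasure links, the gap is $(1+o(1))\bar\Gamma_n$. Half of it comes from describing a stale state, and half from starting new descriptions, as the two correction terms in (17) show.

Two questions remain open. The first is whether Theorem 1 holds for every DMC. Our proof uses (A2), which fails when the channel output remains random given the state and the erasure pattern. The second is to find the constant for plants that are not identical, or whose noise is not Gaussian.
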